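\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,tikz,enumerate,fullpage,hyperref}

\renewcommand\S{{\mathcal S}}
\newcommand\G{{\mathcal G}}
\newcommand\HH{{\mathcal H}}
\newcommand\W{{\mathcal W}}
\newcommand\Y{{\mathcal Y}}
\newcommand\Q{{\mathcal Q}}
\newcommand\D{{\mathcal D}}
\newcommand\OO{{\mathcal O}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}
\newcommand\CC{\mathbb C}
\newcommand\uu{\mathbf u}
\newcommand\vv{\mathbf v}
\newcommand\ta{\mathsf a}
\newcommand\td{\mathsf d}
\newcommand\ev[1]{\langle #1\rangle}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\des{des}
\DeclareMathOperator\dw{dw}
\DeclareMathOperator\st{st}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\GL{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
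\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{ex}{Example}

\title{Schur-positive grid classes via subword avoidance\\ and linear resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geometric grid classes were proposed by Elizalde and Roichman as a source of Schur-positive pattern classes. We consider the grid classes formed by the standardizations of the words that avoid a given subword, and we determine exactly which of them are Schur-positive. The answer includes exponentially many new classes, with arbitrarily many columns. We also prove that these classes, and the colayered classes, stay Schur-positive when arbitrary one-column grids are stacked above and below them. This answers the stacking question of Elizalde and Roichman for every Schur-positive grid class that they found. Positivity comes from the syzygies of a module attached to two vector bundles on projective space. Finally, we answer their restriction question in the negative.
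\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

For a set of permutations $A\subseteq\S_n$, let
\[
\Q(A):=\sum_{\pi\in A}F_{n,\Des(\pi)},
\]
where $F_{n,J}$ denotes a fundamental quasisymmetric function~\cite{Gessel}. The set $A$ is \emph{symmetric} if $\Q(A)$ is a symmetric function, and \emph{Schur-positive} if, in addition, the Schur coefficients of $\Q(A)$ are nonnegative. We apply these terms to a set of permutations of various sizes when they hold in each size. Gessel and Reutenauer~\cite{GR} asked which sets are symmetric. Sagan and Woo asked the same for sets defined by pattern avoidance; see~\cite{HPS,BS,Le} for work on this version.

Elizalde and Roichman~\cite{ER} approached the latter question through \emph{geometric grid classes}~\cite{AABRV}. Given a matrix $M$ with entries in $\{0,1,-1\}$, replace each nonzero entry by a segment with that slope. The class $\G(M)$ consists of the permutations whose plot can be drawn on these segments, and we write $\G_n(M)=\G(M)\cap\S_n$.

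\begin{problem}\label{prob:main}
Which geometric grid classes are Schur-positive?
\end{problem}

Up to reflection, the Schur-positive grid classes found in~\cite{ER} are the following:
\begin{itemize}
\item the one-column classes $\G^\vv$, where $\vv\in\{+,-\}^k$ lists the slopes from bottom to top;
\item the classes $\Y^k$ of colayered permutations with at most $k$ layers;
\item the classes $\G(M_k)$ of vertical rotations of elements of $\G^{+^k}$;
\item two classes $\mathcal J$ and $\mathcal K$, obtained by placing one line above or below the grid of $\Y^2$.
\end{itemize}
The conjectures in~\cite{ER} on rotations and products have since been studied in~\cite{ER2,Bloom,BER}. Here we take up the two questions that~\cite{ER} asks about grids, in its Sections~8.2 and~10.

\begin{question}[Stacking]\label{q:stack}
Is Schur-positivity of a grid class preserved when a one-column grid is stacked with it?
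\end{question}

\begin{question}[Restriction]\label{q:res}
If $\G_n(M)$ is Schur-positive, must $\G_{n-1}(M)$ be Schur-positive?
\end{question}

\subsection{Summary of main results}

Let $\sigma=\sigma_1\cdots\sigma_c$ be a nonempty word over $[m]=\{1,\dots,m\}$ in which adjacent letters are distinct. A word \emph{avoids} $\sigma$ if it has no subsequence equal to $\sigma$. Define
\[
\W(m,\sigma):=\{\st(w):\ w \text{ is a word over $[m]$ that avoids }\sigma\},
\]
where $\st$ denotes standardization. This is a geometric grid class. Its grid consists of $m$ increasing lines crossing $c$ columns, with line $\sigma_j$ erased in column $j$; see Figure~\ref{fig:W}. For instance, $\G(M_{m-1})=\W(m,1m)$ and $\mathcal J=\W(3,12)$. Our first result solves Problem~\ref{prob:main} for this family.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.5]
\draw (0,0) rectangle (6,6);
\draw[dotted] (2,0)--(2,6) (4,0)--(4,6) (0,2)--(6,2) (0,4)--(6,4);
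\draw[thick] (2,0.667)--(6,2) (0,2)--(2,2.667) (4,3.333)--(6,4) (0,4)--(4,5.333);
\end{tikzpicture}
\caption{The grid for $\W(3,123)$.}\label{fig:W}
\end{figure}

\begin{theorem}\label{thm:class}
The following are equivalent.
\begin{enumerate}[(i)]
\item $\W(m,\sigma)$ is symmetric.
\item $\W(m,\sigma)$ is Schur-positive.
\item Either $\sigma$ is increasing, or $\sigma$ is a decreasing sequence of consecutive integers.
\end{enumerate}
\end{theorem}

For a grid class $\HH$ and sign vectors $\uu,\vv$, possibly empty, let $\G^{\uu,\HH,\vv}$ be the class obtained by placing the grid of $\G^\uu$ below that of $\HH$ and the grid of $\G^\vv$ above it.

\begin{theorem}\label{thm:stack}
Let $\HH$ be a colayered class $\Y^k$, or a class $\W(m,\sigma)$ with $\sigma$ as in Theorem~\ref{thm:class}(iii). Then $\G^{\uu,\HH,\vv}$ is Schur-positive for all $\uu$ and $\vv$.
\end{theorem}

Reflections preserve Schur-positivity of grid classes~\cite[Section~8.1]{ER}, and a stack of stacks is again a stack. Thus Theorem~\ref{thm:stack} recovers the Schur-positivity of all the grid classes listed above, and it answers Question~\ref{q:stack} affirmatively for each of them. Question~\ref{q:res}, on the other hand, has a negative answer.

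\begin{theorem}\label{thm:res}
For every sufficiently large $n$, there is a matrix $M$ such that $\G_n(M)$ is Schur-positive and $\G_{n-1}(M)$ is not symmetric.
\end{theorem}

The colayered and increasing cases of Theorem~\ref{thm:stack} are proved by one method. In Section~\ref{sec:words} we encode the lower and upper parts of a permutation by polynomials in one variable over the ring of symmetric functions. In Section~\ref{sec:module} we realize these polynomials as vector bundles on projective space, and we attach to each pair of bundles a module with a linear resolution. In Section~\ref{sec:stack} we recognize the required quasisymmetric functions as characters of iterated syzygies and truncations of this module. Section~\ref{sec:converse} completes the proof of Theorem~\ref{thm:class}, and Section~\ref{sec:res} proves Theorem~\ref{thm:res}.

The relation between ribbon Schur functions and linear resolutions is known; see~\cite{APPRV,VdB}. The vanishing of $\Tor$ that we need is a special case of a regularity bound of Eisenbud, Huneke and Ulrich~\cite{EHU}, and we include a direct proof of it. To our knowledge, these tools have not previously been applied to pattern classes.

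We do not solve Problem~\ref{prob:main} for arbitrary matrices, and Question~\ref{q:stack} remains open for Schur-positive grids that are not covered above. See Section~\ref{sec:open}.

\section{Preliminaries}

\subsection{Words and quasisymmetric functions}

Words have positive integers as letters, and we write $x^y=x_{y_1}\cdots x_{y_n}$ for a word $y=y_1\cdots y_n$. The standardization $\st(y)\in\S_n$ ranks the letters of $y$ by size, breaking ties from left to right. The \emph{descent word} $\dw(y)\in\{\ta,\td\}^{n-1}$ has $\td$ in position $i$ if $y_i>y_{i+1}$, and $\ta$ otherwise. We write $\des(y)$ for the number of descents. A \emph{run} is a maximal weakly increasing factor.

We say that $y$ \emph{represents} $\pi$ if $\st(y)=\pi^{-1}$. By the definition of the fundamental quasisymmetric functions,
\begin{equation}\label{eq:words}
\Q(A)=\sum_{y\text{ represents some }\pi\in A}x^y .
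\end{equation}
If $y$ represents $\pi$, then $y_{i+1}\cdots y_j$ represents the pattern formed by the values $i+1,\dots,j$ in $\pi$.

Sets closed under Knuth relations are Schur-positive~\cite{Gessel}. These include all unions of \emph{inverse descent classes}, that is, all sets defined by a condition on $\dw(\pi^{-1})$. The one-column classes are of this kind: $\pi\in\G^\vv$ if and only if $\pi^{-1}$ is a concatenation of monotone factors, possibly empty, with directions given by $\vv$.

\subsection{Subword classes and stacking}

Call a word over $[m]$ \emph{proper} if, for every $s\in[m-1]$, some letter $s+1$ precedes some letter $s$. Standardization is a descent-preserving bijection from proper words to permutations $\pi$ such that $\pi^{-1}$ has exactly $m$ runs. The $i$th letter of the word is the index of the run of $\pi^{-1}$ that contains $i$.

\begin{lemma}\label{lem:W}
$\W(m,\sigma)$ is a geometric grid class. It is the disjoint union of $\G^{+^{m-1}}$ and the set of standardizations of proper words avoiding $\sigma$.
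\end{lemma}

\begin{proof}
A word avoids $\sigma$ if and only if it factors as $w^1\cdots w^c$, where $\sigma_j$ does not occur in $w^j$. Indeed, given an avoiding word, match the letters of $\sigma$ greedily and start a new factor at each matched letter; this works because $\sigma_j\neq\sigma_{j+1}$. The converse is clear. Words with such a factorization are exactly the sequences of lines that can be read, from left to right, from a drawing on the grid described in the introduction. This grid comes from a matrix, since each piece of each line can be given its own row.

For $\pi\in\W(m,\sigma)$, the inverse $\pi^{-1}$ has at most $m$ runs. If $\pi^{-1}$ has fewer than $m$ runs, then $\pi$ is the standardization of a word over $[m]\setminus\{\sigma_1\}$, so it belongs to the class. If it has exactly $m$ runs, then the only word over $[m]$ with standardization $\pi$ is proper.
\end{proof}

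\begin{defn}
Let $\HH$ be a grid class, and let $\alpha,\beta$ be words over $\{\ta,\td\}$. Denote by $\HH[\alpha,\beta]$ the set of permutations $\pi$, of any size $n>|\alpha|+|\beta|$, such that $\dw(\pi^{-1})$ begins with $\alpha$ and ends with $\beta$, and the values $|\alpha|+1,\dots,n-|\beta|$ form a pattern in $\HH$. We say that $\HH$ is \emph{stackable} if $\HH[\alpha,\beta]$ is Schur-positive for all $\alpha$ and $\beta$.
\end{defn}

\begin{lemma}\label{lem:stackable}
If $\HH$ is stackable, then $\G^{\uu,\HH,\vv}$ is Schur-positive for all $\uu$ and $\vv$.
\end{lemma}

\begin{proof}
For $\pi\in\S_n$, let $i$ be maximal such that the $i$ smallest values form a pattern in $\G^\uu$, and let $j$ be maximal such that the $j$ largest values form a pattern in $\G^\vv$. Both numbers depend only on $\dw(\pi^{-1})$. The permutations with $i+j\ge n$ lie in $\G^{\uu,\HH,\vv}$, and they form a union of inverse descent classes.

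Suppose that $i+j<n$. Let $\alpha$ and $\beta$ consist of the first $i$ and the last $j$ letters of $\dw(\pi^{-1})$. Every permutation in $\S_n$ whose inverse has a descent word beginning with $\alpha$ and ending with $\beta$ has the same $i$ and $j$. Since $\HH$ is closed under taking patterns, such a permutation lies in $\G^{\uu,\HH,\vv}$ if and only if it lies in $\HH[\alpha,\beta]$. Hence the rest of $\G_n^{\uu,\HH,\vv}$ is a disjoint union of sets $\HH[\alpha,\beta]\cap\S_n$.
\end{proof}

\subsection{Regularity and linear resolutions}\label{sec:reg}

Let $V$ be a complex vector space of finite dimension at least $2$. Let $S=\Sym V$ and $X=\operatorname{Proj}S$, so that $H^0(X,\OO(k))=\Sym^kV$. All bundles and modules below are $\GL(V)$-equivariant, and $\ch$ denotes the character of a representation of $\GL(V)$.

A vector bundle $\cF$ on $X$ is \emph{$r$-regular} if $H^i(\cF(r-i))=0$ for all $i\ge1$. A graded $S$-module $L$ is \emph{linear} if it has a free resolution
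\[
\cdots\to S\otimes \cK_2\to S\otimes \cK_1\to S\otimes \cK_0\to L\to0
\]
in which each $\cK_i$ is finite-dimensional and concentrated in degree $i$. We use the following standard facts; see~\cite[Section~1.8 and Appendix~B]{Laz} and~\cite[Chapter~4]{Eis}.
\begin{enumerate}[(R1)]
\item If $\cF$ is $r$-regular, then $\cF(r)$ is globally generated, and $H^i(\cF(k))=0$ for $i\ge1$ and $k\ge r-i$.
\item The tensor product of an $r$-regular and an $r'$-regular vector bundle is $(r+r')$-regular.
\item If $\cF$ is a $0$-regular vector bundle, then $\bigoplus_{i\ge0}H^0(\cF(i))$ is linear.
\item If $L$ is linear, then so are its truncation $L_{\ge1}(1)$ and its shifted first syzygy $\ker(S\otimes L_0\to L)(1)$.
\item If $\cdots\to\cF_1\to\cF_0\to\cF\to0$ is an exact sequence of coherent sheaves and $H^j(\cF_j)=0$ for all $j\ge1$, then $H^0(\cF_0)\to H^0(\cF)$ is surjective.
\end{enumerate}

\section{Counting words by their first and last letters}\label{sec:words}

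Let $\Lambda$ be the ring of symmetric functions, and let $\xi$ be a variable of degree $1$. For $f\in\Lambda[\xi]$ and an interval $I$ of positive integers, let $f\ev{I}$ be the image of $f$ under the $\Lambda$-linear map
\[
\xi^k\longmapsto h_k(x_i:\ i\in I).
\]
We write $f\ev{\le p}$, $f\ev{\ge p}$ and $f\ev{p,q}$ for the intervals $[1,p]$, $[p,\infty)$ and $[p,q]$. We write $\chi(f)\in\Lambda$ when $I$ contains all positive integers. These maps extend to series, one degree at a time.

Cutting a weakly increasing word of length $i+j+1$ at its $(i+1)$st letter shows that, for $r\le s\le\infty$,
\begin{equation}\label{eq:glue}
\sum_{r\le p\le s}x_p\,f\ev{r,p}\,g\ev{p,s}=(\xi fg)\ev{r,s}.
\end{equation}

For each word $w$ over $\{\ta,\td\}$, define $T_w\in\Lambda[\xi]$ recursively by
\begin{equation}\label{eq:T}
T_\emptyset=1,\qquad T_{\ta w}=\xi T_w,\qquad T_{\td w}=\chi(\xi T_w)-\xi T_w .
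\end{equation}
Let $w^R$ denote the reversal of $w$.

\begin{lemma}\label{lem:tails}
For every letter $p$,
\[
\sum_{z:\ \dw(pz)=w}x^z=T_w\ev{\ge p}\qquad\text{and}\qquad \sum_{z:\ \dw(zp)=w}x^z=T_{w^R}\ev{\le p}.
\]
\end{lemma}

\begin{proof}
We use induction on the length of $w$. For $\ta w$, the first letter $r$ of $z$ satisfies $r\ge p$, and $\sum_{r\ge p}x_rT_w\ev{\ge r}=(\xi T_w)\ev{\ge p}$ by~\eqref{eq:glue}. For $\td w$, subtract this from the sum over all $r$. The second identity is proved in the same way, reading from right to left.
\end{proof}

Together with~\eqref{eq:words}, this gives
\begin{equation}\label{eq:Hab}
\Q(\HH[\alpha,\beta])=\sum_y x^y\;T_{\alpha^R}\ev{\le y_{\rm first}}\;T_\beta\ev{\ge y_{\rm last}},
\end{equation}
where $y$ runs over the nonempty words that represent elements of $\HH$.

Next we fix the number of descents instead of the descent word. Put
\[
\gamma=\frac1{1-u\xi},\qquad H_u=\chi(\gamma)=\sum_{k\ge0}u^kh_k .
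\]
Since $\gamma\ev{I}=\prod_{i\in I}(1-ux_i)^{-1}$, we have
\begin{equation}\label{eq:overlap}
\gamma\ev{\ge p}\,\gamma\ev{\le q}=
\begin{cases}H_u\,\gamma\ev{p,q}&\text{if }p\le q,\\[2pt]
H_u\prod_{q<i<p}(1-ux_i)&\text{if }p>q.\end{cases}
\end{equation}
Whenever the variable $t$ appears, we set $u=1-t$, and we let
\[
R=\Big(1-t\sum_{k\ge1}u^{k-1}h_k\Big)^{-1},\qquad\text{so that}\qquad R\,(1-tH_u)=u .
\]

Let $\D_i$ be the set of words over $\{\ta,\td\}$ that contain exactly $i$ letters $\td$ and do not begin with $\ta$. In particular $\D_0=\{\emptyset\}$. Put $G_i=\sum_{w\in\D_i}T_w$.

\begin{lemma}\label{lem:paths}
Let $p$ and $q$ be letters.
\begin{enumerate}
\item If $p>q$, then $\sum_z t^{\des(pzq)}x^z=tR\,\gamma\ev{\ge p}\,\gamma\ev{\le q}$.
\item If $p\le q$ and $i\ge1$, consider the words $z$ such that $\des(pzq)=i$ and the last letter of $pz$ is not in $[p,q]$. The sum of $x^z$ over these words is $G_i\ev{p,q}$.
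\end{enumerate}
\end{lemma}

\begin{proof}
Let $P(p,q)=\sum_zt^{\des(pzq)}x^z$, where $z$ may be empty. A pair of adjacent letters has weight $t$ if it is a descent, and $t+u=1$ otherwise. Expanding the product of these weights cuts $pzq$ into weakly increasing blocks, with weight $u$ for each pair inside a block and weight $t$ for each cut. The terms with at least two blocks contribute $tR\,\gamma\ev{\ge p}\gamma\ev{\le q}$. A single block is possible only if $p\le q$, and it contributes $u\gamma\ev{p,q}$. This proves part~1. By~\eqref{eq:overlap}, it also gives
\[
P(p,q)=(u+tRH_u)\,\gamma\ev{p,q}=R\,\gamma\ev{p,q}\qquad\text{for }p\le q.
\]

The words $z$ for which $pz$ ends with a letter in $[p,q]$ contribute
\[
1+\sum_{p\le r\le q}x_rP(p,r)=(1+\xi R\gamma)\ev{p,q}.
\]
So the remaining words contribute $\big((1-\xi)R\gamma-1\big)\ev{p,q}$.

Finally, let $\theta=\sum_wt^{|w|_\td}T_w$, where $|w|_\td$ is the number of letters $\td$ in $w$. By~\eqref{eq:T}, we have $(1-u\xi)\theta=1+t\chi(\xi\theta)$. The right-hand side is a series $C$ that does not involve $\xi$. Thus $\theta=C\gamma$ and $C=1+tC\sum_{k\ge1}u^{k-1}h_k$, which gives $C=R$. Removing the words that begin with $\ta$, we get $\sum_it^iG_i=(1-\xi)\theta=(1-\xi)R\gamma$. This proves part~2.
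\end{proof}

\section{A module with a linear resolution}\label{sec:module}

\subsection{Regular polynomials}

An element of $\Lambda[\xi]$ determines a class in the equivariant Grothendieck group of $X$: we send $\xi$ to $\OO(1)$, and $s_\lambda$ to the trivial bundle whose fiber is the corresponding Schur module of $V$. The Euler characteristic of the class of $f$ is $\chi(f)$, evaluated in $\dim V$ variables.

\begin{defn}
A homogeneous $A\in\Lambda[\xi]$ is \emph{regular} if, for every $V$, its class is that of a $1$-regular equivariant vector bundle.
\end{defn}

\begin{lemma}\label{lem:regular}
If $A$ and $B$ are regular, then so is $\xi AB$. Every $T_w$ is regular.
\end{lemma}

\begin{proof}
The first statement follows from (R2). For the second we use~\eqref{eq:T}. The bundle $\OO$ is $1$-regular. If $\cA$ is a $1$-regular bundle with class $A$, then $\cA(1)$ is $1$-regular too. By (R1), there is an exact sequence of vector bundles
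\[
0\to\cF\to H^0(\cA(1))\otimes\OO\to\cA(1)\to0,
\]
and $\cF$ has class $\chi(\xi A)-\xi A$. We have $H^1(\cF)=0$, because the map on global sections is an isomorphism and $H^1(\OO)=0$. For $i\ge2$ we have $H^i(\cF(1-i))=0$, because $H^{i-1}(\cA(2-i))=0$ and $H^i(\OO(1-i))=0$.
\end{proof}

\subsection{The module attached to two regular polynomials}

For $A,B\in\Lambda[\xi]$, define
\begin{equation}\label{eq:Psi}
\Psi_{A,B}(u)=\sum_{p>q}x_px_q\,A\ev{\le p}\,B\ev{\ge q}\,\gamma\ev{\ge p}\,\gamma\ev{\le q}.
\end{equation}
Sum over all pairs $(p,q)$ and subtract the pairs with $p\le q$. Using~\eqref{eq:glue} and~\eqref{eq:overlap}, we obtain
\begin{equation}\label{eq:Psi2}
\Psi_{A,B}(u)=\chi(\xi A\gamma)\,\chi(\xi B\gamma)-H_u\,\chi(\xi^2AB\gamma).
\end{equation}
In particular, the coefficients of $\Psi_{A,B}(u)$ are symmetric functions. The second case of~\eqref{eq:overlap} gives another expression:
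\begin{equation}\label{eq:K}
\Psi_{A,B}(u)=H_u\sum_{i\ge0}(-u)^iK_i,\qquad
K_i=\sum_{p>q}x_px_q\,A\ev{\le p}\,B\ev{\ge q}\,e_i(x_{q+1},\dots,x_{p-1}).
\end{equation}

\begin{theorem}\label{thm:module}
Let $A$ and $B$ be regular. For every $V$, there is a linear module $L$ whose resolution $S\otimes\cK_\bullet$ satisfies $\ch\cK_i=K_i$ for all $i$. Consequently, $\sum_eu^e\ch L_e=\Psi_{A,B}(u)$.
\end{theorem}

\begin{proof}
Let $\cA$ and $\cB$ be $1$-regular bundles with classes $A$ and $B$. Define
\[
M=\bigoplus_{e\ge0}H^0(\cA(1+e)),\qquad M'=\bigoplus_{e\ge0}H^0(\cB(1+e)),\qquad
\Gamma=\bigoplus_{e\ge0}H^0(\cA\otimes\cB(2+e)).
\]
By (R1) and (R2), their graded characters are $\chi(\xi A\gamma)$, $\chi(\xi B\gamma)$ and $\chi(\xi^2AB\gamma)$. By (R3), $M$ has a linear resolution $S\otimes P_\bullet$.

\medskip
\noindent\emph{Step 1. For $i\ge1$, the module $\Tor_i^S(M,M')$ is concentrated in degree $i$. The product map $M\otimes_SM'\to\Gamma$ is surjective in degree $0$ and bijective in positive degrees.}

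The modules $\Tor_i^S(M,M')$ form the homology of the complex $P_\bullet\otimes M'$, whose $i$th term vanishes in degrees below $i$. Fix $e\ge0$. Sheafifying the resolution of $M$ and tensoring with $\cB(1+e)$ gives a resolution $\cF_\bullet$ of $\cA\otimes\cB(2+e)$, with
\[
\cF_i=P_i\otimes\cB(1+e-i).
\]
For $i\le e$, the space $H^0(\cF_i)$ is the degree $e$ part of $P_i\otimes M'$. By (R1), we have $H^j(\cF_i)=0$ whenever $j\ge1$ and $i\le e+j$.

By (R5), the map $H^0(\cF_0)\to\Gamma_e$ is surjective. For $0\le i<e$, we may also apply (R5) to the resolution $\cdots\to\cF_{i+2}\to\cF_{i+1}$ of the kernel of the map leaving $\cF_i$. It follows that the complex $H^0(\cF_\bullet)\to\Gamma_e$ is exact at $H^0(\cF_i)$. This proves Step~1.

\medskip
Set $\cK_0=\ker(M_0\otimes M'_0\to\Gamma_0)$, and $\cK_i=\Tor_i^S(M,M')$ for $i\ge1$. Let $v_1,v_2,\dots$ be a basis of $V$. The elements $v_r\otimes1-1\otimes v_r$ generate a subring $S'\subset S\otimes S$, which is equivariantly isomorphic to $S$. Regard $N=M\otimes_\CC M'$ as an $S'$-module, graded by total degree.

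The Koszul complex of these elements on $N$ computes both $\Tor^{S'}(N,\CC)$ and $\Tor^S(M,M')$. Since $N$ is nonnegatively graded with finite-dimensional components, it therefore has a minimal equivariant free resolution
\begin{equation}\label{eq:resN}
\cdots\to S'\otimes\cK_2\to S'\otimes\cK_1\xrightarrow{\ \partial\ }S'\otimes(M\otimes_SM')\to N\to0 .
\end{equation}

\noindent\emph{Step 2. The image of $\partial$ lies in $S'\otimes\cK_0$.}

The space $\cK_1$ lies in degree $1$. By minimality, each element of $\partial(\cK_1)$ is therefore a relation in $N$ of the form
\[
\sum_r(v_r\otimes1-1\otimes v_r)\,n_r=0,\qquad n_r\in M_0\otimes M'_0 .
\]
Pull $\cA$ and $\cB$ back to the punctured cone $U=V^*\setminus\{0\}$. Elements of $N$ are then sections of the external tensor product of these bundles on $U\times U$, and the relation reads
\[
\sum_r\big(v_r(z)-v_r(z')\big)\,n_r(z,z')=0 .
\]
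In a local trivialization, differentiate with respect to the coordinate $v_r(z)$ and set $z'=z$. We get $n_r(z,z)=0$. This says that the image of $n_r$ in $\Gamma_0$ is zero, so $n_r\in\cK_0$. This proves Step~2.

\medskip
It follows that $S'\otimes\cK_\bullet$ is a linear resolution of the module $L=(S'\otimes\cK_0)/\operatorname{im}\partial$. Taking graded characters in~\eqref{eq:resN} and using Step~1, we get
\[
\chi(\xi A\gamma)\,\chi(\xi B\gamma)=H_u\Big(\chi(\xi^2AB\gamma)+\sum_{i\ge0}(-u)^i\ch\cK_i\Big).
\]
Comparison with~\eqref{eq:Psi2} and~\eqref{eq:K} shows that $\ch\cK_i=K_i$.
\end{proof}

\begin{corollary}\label{cor:pos}
Let $A$ and $B$ be regular.
\begin{enumerate}
\item For every $l\ge0$, the series $\big(\sum_kh_k\big)\sum_{i\ge l}(-1)^{i-l}K_i$ is Schur-positive.
\item The coefficient of each power of $t$ in $R\,\Psi_{A,B}(1-t)$ is Schur-positive.
\end{enumerate}
\end{corollary}

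\begin{proof}
It is enough to prove both statements in $\dim V$ variables, for every $V$. The series in part~1 is the character of the $l$th syzygy module of the module $L$ of Theorem~\ref{thm:module}.

For part~2, let $L$ be any linear module, with graded character $L(u)$, and put $\Theta(L)=R\,L(1-t)$. The two linear modules in (R4), which we call $L'$ and $L''$, have graded characters
\[
L'(u)=\frac{L(u)-\ch L_0}{u},\qquad L''(u)=\frac{H_u\ch L_0-L(u)}{u}.
\]
Using $R(1-tH_u)=u$, we find that
\[
\Theta(L)=\ch L_0+\Theta(L')+t\,\Theta(L'').
\]
Start from the module of Theorem~\ref{thm:module}, for which $\ch L_0$ is a homogeneous polynomial, and iterate this identity. At each step, the degree in $x$ of the character of the generators goes up by one. Hence, in any fixed degree, finitely many steps express $\Theta(L)$ as a sum of characters of representations, each multiplied by a power of $t$.
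\end{proof}

\section{Stacking}\label{sec:stack}

By Lemma~\ref{lem:stackable}, Theorem~\ref{thm:stack} follows from the three propositions of this section.

\subsection{Colayered permutations}

\begin{proposition}\label{prop:Y}
The class $\Y^k$ is stackable for every $k$.
\end{proposition}

\begin{proof}
Call a word \emph{colayered} if every letter of each run exceeds every letter of the next run. The words representing elements of $\Y^k$ are the colayered words with at most $k$ runs. We split the sum~\eqref{eq:Hab} according to the number of runs of $y$. The words with one run contribute a union of inverse descent classes.

For an interval $I$, let $C_l(I)$ be the sum of $x^z$ over the colayered words $z$ with letters in $I$ and exactly $l$ runs. Then $C_0(I)=1$. For $l\ge1$, the series $C_l(I)$ is the sum of the Schur functions of all hooks with $l$ rows, in the variables indexed by $I$; see~\cite[Section~4.2]{ER}. By Pieri's rule,
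\[
C_l(I)=\prod_{r\in I}\frac1{1-x_r}\ \sum_{i\ge l}(-1)^{i-l}e_i(x_r:\ r\in I).
\]

Now let $y$ be colayered with $l+2$ runs, first letter $p$ and last letter $q$. Then $p>q$. The first run has letters in $[p,\infty)$, the last run has letters in $[1,q]$, and the other runs form an arbitrary colayered word with $l$ runs and letters in $[q+1,p-1]$. These three intervals partition the positive integers. Hence such words contribute
\[
\Big(\sum_jh_j\Big)\sum_{i\ge l}(-1)^{i-l}K_i
\]
to~\eqref{eq:Hab}, where $K_i$ is given by~\eqref{eq:K} with $A=T_{\alpha^R}$ and $B=T_\beta$. This is Schur-positive by Lemma~\ref{lem:regular} and Corollary~\ref{cor:pos}.
\end{proof}

\subsection{Avoiding an increasing word}

\begin{proposition}\label{prop:inc}
If $\sigma$ is increasing, then $\W(m,\sigma)$ is stackable.
\end{proposition}

\begin{proof}
We again use~\eqref{eq:Hab}. By Lemma~\ref{lem:W}, the words $y$ with fewer than $m$ runs contribute a union of inverse descent classes. A word $y$ with exactly $m$ runs represents an element of $\W(m,\sigma)$ if and only if it has no weakly increasing subsequence consisting of one letter from each of the runs $\sigma_1,\dots,\sigma_c$.

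We search for such a subsequence greedily. Let $p_1$ be the first letter of run $\sigma_1$, and let $p_{j+1}$ be the first letter of run $\sigma_{j+1}$ that is at least $p_j$. The search fails if and only if, for some $1\le k<c$, the letters $p_1,\dots,p_k$ exist and the last letter $q$ of run $\sigma_{k+1}$ is less than $p_k$. In that case $k$ is unique, and we get a factorization
\[
y=z_0\,p_1\,z_1\,p_2\cdots p_k\,z_k\,q\,z,\qquad p_1\le\dots\le p_k,\quad p_k>q .
\]
The factorizations that arise are exactly those that satisfy the following conditions.
\begin{enumerate}[(a)]
\item $\dw(z_0p_1)^R\in\D_{\sigma_1-1}$.
\item For $1\le j<k$, the word $p_jz_jp_{j+1}$ has $\sigma_{j+1}-\sigma_j$ descents, and the last letter of $p_jz_j$ is not in $[p_j,p_{j+1}]$.
\item The word $p_kz_kq$ has $\sigma_{k+1}-\sigma_k$ descents.
\item $\dw(qz)\in\D_{m-\sigma_{k+1}}$.
\end{enumerate}
The second condition in (b) says that $p_{j+1}$ is the first letter of its run that is at least $p_j$.

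Once the letters $p_j$ and $q$ are fixed, these conditions are independent of each other. By Lemma~\ref{lem:tails}, the factor $z_0$ together with the prefix corresponding to $\alpha$ contributes the sum of $T_{w_0\alpha^R}\ev{\le p_1}$ over $w_0\in\D_{\sigma_1-1}$. Likewise, $z$ together with the suffix corresponding to $\beta$ contributes the sum of $T_{w\beta}\ev{\ge q}$ over $w\in\D_{m-\sigma_{k+1}}$. By part~2 of Lemma~\ref{lem:paths}, each $z_j$ in (b) contributes the sum of $T_{w_j}\ev{p_j,p_{j+1}}$ over $w_j\in\D_{\sigma_{j+1}-\sigma_j}$.

Fix the words $w_0,\dots,w_{k-1},w$, and put
\[
A=\xi^{k-1}\,T_{w_0\alpha^R}\,T_{w_1}\cdots T_{w_{k-1}},\qquad B=T_{w\beta}.
\]
By~\eqref{eq:glue}, summing over $p_1,\dots,p_{k-1}$ turns everything to the left of $p_k$ into $A\ev{\le p_k}$. We then sum over $z_k$, using part~1 of Lemma~\ref{lem:paths}, and over $p_k>q$, using~\eqref{eq:Psi}. The result is
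\[
[t^{\sigma_{k+1}-\sigma_k}]\ tR\,\Psi_{A,B}(1-t).
\]
By Lemma~\ref{lem:regular}, both $A$ and $B$ are regular, so this is Schur-positive by Corollary~\ref{cor:pos}. Only finitely many choices of $k,w_0,\dots,w_{k-1},w$ contribute to each degree, and the proposition follows.
\end{proof}

Counting the words for which the greedy search succeeds gives a closed formula.

\begin{corollary}\label{cor:formula}
If $\sigma$ is increasing, then
\[
\Q(\W(m,\sigma))=\Q(\G^{+^m})-\chi\Big(\frac{\xi^c}{1-\xi}\;G_{\sigma_1-1}\,G_{\sigma_2-\sigma_1}\cdots G_{\sigma_c-\sigma_{c-1}}\,G_{m-\sigma_c}\Big).
\]
In particular, the distribution of the descent set on $\W(m,\sigma)$ depends only on the multiset $\{\sigma_1-1,\ \sigma_2-\sigma_1,\ \dots,\ \sigma_c-\sigma_{c-1},\ m-\sigma_c\}$.
\end{corollary}

\begin{proof}
If the search succeeds, then $y=z_0p_1z_1\cdots p_cz$, where (a) holds, (b) holds for all $j<c$, and $p_cz$ has $m-\sigma_c$ descents. The factor $z$ contributes $\big(G_{m-\sigma_c}/(1-\xi)\big)\ev{\ge p_c}$. Now apply~\eqref{eq:glue}.
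\end{proof}

\begin{ex}
Let $r_{(i,k,j)}$ denote the ribbon Schur function with rows of lengths $i,k,j$. We have $G_1=\sum_{i\ge1}(h_i-\xi^i)$ and $\chi\big(\xi^k(h_i-\xi^i)(h_j-\xi^j)\big)=r_{(i,k,j)}$. Therefore
\[
\Q(\W(3,123))=\Q(\G^{++})+\sum_{i,j\ge1}\big(r_{(i,1,j)}+r_{(i,2,j)}\big).
\]
For $\W(3,12)=\mathcal J$, only the terms $r_{(i,1,j)}$ appear. Their sum in degree $n$ is $\sum_a(n-2a)s_{n-a-1,a,1}$, in agreement with~\cite[Section~8.2]{ER}.
\end{ex}

The $2^{m-2}$ increasing words that begin with $1$ and end with $m$ give pairwise distinct classes. Indeed, if $\sigma$ and $\sigma'$ are two such words and $\sigma'$ is not a subsequence of $\sigma$, then the proper word $m(m-1)\cdots1\,\sigma$ contains $\sigma$ and avoids $\sigma'$.

\subsection{Avoiding consecutive decreasing letters}

\begin{proposition}\label{prop:dec}
If $\sigma$ is a decreasing sequence of consecutive integers, then $\W(m,\sigma)$ is stackable.
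\end{proposition}

\begin{proof}
Suppose that $\pi^{-1}$ has exactly $m$ runs. The positions of its runs $\sigma_c,\dots,\sigma_1$ form an interval of values of $\pi$. The proper word of $\pi$ avoids $\sigma$ if and only if the restriction of $\pi$ to this interval has no decreasing subsequence of length $c$.

Knuth equivalence preserves $\dw(\pi^{-1})$, the Knuth class of the restriction to any interval of values, and the length of a longest decreasing subsequence. Hence each set $\W(m,\sigma)[\alpha,\beta]$ is closed under Knuth relations.
\end{proof}

\section{Symmetric subword classes}\label{sec:converse}

In Theorem~\ref{thm:class}, the implication (iii)$\Rightarrow$(ii) is a special case of Theorem~\ref{thm:stack}, and (ii)$\Rightarrow$(i) is trivial. We now prove (i)$\Rightarrow$(iii), by moving one long increasing factor through a word.

Assume that $\W(m,\sigma)$ is symmetric. We may suppose that $c\ge2$, so that $m\ge2$. Let $b(k,l)$ be the number of pairs $(v,v')\in[m]^k\times[m]^l$ such that the word $v\,12\cdots m\,v'$ is proper and avoids $\sigma$. This word is proper if and only if
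\begin{equation}\label{eq:proper}
\text{for each }s\in[m-1],\ \text{ the letter $s+1$ occurs in $v$ or the letter $s$ occurs in $v'$.}
\end{equation}

\begin{lemma}\label{lem:b}
The number $b(k,l)$ depends only on $k+l$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:W}, the sum of $F_{|w|,\Des(w)}$ over the proper words $w$ that avoid $\sigma$ is symmetric. Its coefficient of
\[
x_1\cdots x_k\,x_{k+1}^N\,x_{k+2}\cdots x_{k+l+1}
\]
counts those words of the form $vgv'$, where $|v|=k$, $|v'|=l$, and $g$ is weakly increasing of length $N$. By symmetry, this count depends only on $N$ and $k+l$.

Since adjacent letters of $\sigma$ are distinct, whether $vgv'$ is counted depends on $g$ only through its set of letters. There are $\binom{N-1}{m-1}$ words $g$ that use all $m$ letters, and $O(N^{m-2})$ others. So the count is $b(k,l)\binom{N-1}{m-1}+O(N^{m-2})$. Let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:mono}
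The word $\sigma$ is increasing or decreasing.
\end{lemma}

\begin{proof}
We may assume that $c\ge3$. For $i<c$, exactly $\binom ki(m-1)^{k-i}$ words of length $k$ contain $\sigma_1\cdots\sigma_i$ and avoid $\sigma_1\cdots\sigma_{i+1}$. To see this, choose the positions of the greedily matched letters; at each other position, one letter is forbidden.

Suppose that $v\,12\cdots m\,v'$ avoids $\sigma$, and that greedy matching finds exactly $j-1$ letters of $\sigma$ in $v$. The factor $12\cdots m$ then matches $\sigma_j\cdots\sigma_{j'}$, the longest increasing factor of $\sigma$ that starts at position $j$. We must have $j'<c$, and $v'$ must avoid $\sigma_{j'+1}\cdots\sigma_c$. Ignoring~\eqref{eq:proper}, the number of such pairs is
\begin{equation}\label{eq:count}
\binom k{j-1}(m-1)^{k-j+1}\sum_{i=0}^{c-j'-1}\binom li(m-1)^{l-i}.
\end{equation}

Let $n=k+l\to\infty$ with $k/n\to\vartheta\in(0,1)$. All the terms in~\eqref{eq:count} are $O(n^{c-3}(m-1)^n)$, except those with $j'=j$ and $i=c-j-1$. Note that $j'=j<c$ means that $j\in\Des(\sigma)$.

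Among the pairs counted by one of these exceptional terms, the proportion satisfying~\eqref{eq:proper} tends to $1$. Indeed, if $j\ge2$, then $v$ contains $\sigma_1$. The part of $v$ before its first $\sigma_1$ is a uniformly random word over $[m]\setminus\{\sigma_1\}$, whose length tends to infinity in probability. So $v$ contains every letter with probability tending to $1$. If $j=1$, then $i=c-2\ge1$, and the same argument applies to $v'$ and $\sigma_2$. Therefore
\[
\frac{(c-2)!\;b(k,l)}{n^{c-2}(m-1)^{n-c+2}}\ \longrightarrow\ \sum_{j\in\Des(\sigma)}\binom{c-2}{j-1}\vartheta^{j-1}(1-\vartheta)^{c-1-j}.
\]

By Lemma~\ref{lem:b}, the limit does not depend on $\vartheta$. The polynomials $\binom{c-2}{j-1}\vartheta^{j-1}(1-\vartheta)^{c-1-j}$, for $j\in[c-1]$, are linearly independent and have sum $1$. Hence $\Des(\sigma)$ is either empty or equal to $[c-1]$.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:class}.

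\begin{lemma}
If $\sigma$ is decreasing, then its letters are consecutive.
\end{lemma}

\begin{proof}
Take $k+l=m-1$. In~\eqref{eq:proper}, each letter of $v$ or $v'$ accounts for at most one value of $s$. So the pairs satisfying~\eqref{eq:proper} correspond to the permutations $\rho\in\S_{m-1}$, via
\[
v=(\rho_1+1)\cdots(\rho_k+1),\qquad v'=\rho_{k+1}\cdots\rho_{m-1}.
\]
An occurrence of $\sigma$ in $v\,12\cdots m\,v'$ uses at most one letter of the middle factor, and it can always be chosen to use exactly one. Thus the word contains $\sigma$ if and only if $\rho\in E_1\cup\dots\cup E_c$. Here $E_j$ is the set of permutations in which the $c-1$ distinct numbers
\[
\sigma_1-1,\ \dots,\ \sigma_{j-1}-1,\ \sigma_{j+1},\ \dots,\ \sigma_c
\]
appear in this order, with exactly $j-1$ of them in the first $k$ positions. We have
\[
\sum_{j=1}^c|E_j|=(m-c)!\sum_{j=1}^c\binom k{j-1}\binom{m-1-k}{c-j}=(m-c)!\binom{m-1}{c-1},
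\]
which does not depend on $k$. For $k=0$, only $E_1$ is nonempty, so this sum equals the size of the union. By Lemma~\ref{lem:b}, the size of the union does not depend on $k$ either. Hence the sets $E_j$ are pairwise disjoint for every $k$.

If $\sigma_j>\sigma_{j+1}+1$ for some $j$, then the numbers $\sigma_1-1,\dots,\sigma_j-1,\sigma_{j+1},\dots,\sigma_c$ are distinct. For $k=j$, a permutation that begins with them lies in $E_j\cap E_{j+1}$, a contradiction.
\end{proof}

\section{Restriction of grids}\label{sec:res}

Recall that $\pi$ is a \emph{skew sum} if some nonempty proper prefix of $\pi$ consists of its largest values. Call $\pi$ \emph{rigid} if it is not a skew sum and there is no $i$ with $\pi(i)=\pi(i+1)+1$.

\begin{lemma}\label{lem:rigid}
Fix $r\ge1$. There is $\varepsilon>0$ such that, for all large $n$ and every $J\subseteq[n-1]$ of size $r$, at least $\varepsilon n^r$ rigid permutations in $\S_n$ have descent set $J$.
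\end{lemma}

\begin{proof}
The set $J$ cuts the positions into $r+1$ blocks. Let $I$ be a longest block, so that $|I|\ge n/(r+1)$. Mark the last position of each block to the left of $I$, and the first position of each block to the right of $I$.

Give the smallest values, in increasing order, to the unmarked positions to the left of $I$. Give the largest values, in increasing order, to the unmarked positions to the right of $I$. Distribute the remaining values so that $I$ is increasing and the $r$ marked entries decrease from left to right. We require the marked entries to lie in distinct gaps between consecutive entries of $I$, excluding the first and the last gap. This can be done in $\binom{|I|-3}{r}$ ways.

Each resulting permutation has descent set $J$. At each descent, some entry of $I$ lies strictly between the two values. A skew sum would have to split at a descent. But the entry just before a descent to the left of $I$ is smaller than the last entry of $I$, and the entry just after any other descent is larger than the first entry of $I$. So the permutation is rigid.
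\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $n$ be large, and let $\rho\in\S_{n-1}$ be rigid with three descents. At most $n^2$ permutations in $\S_n$ contain $\rho$, and each of them has three or four descents. By Lemma~\ref{lem:rigid}, we can add rigid permutations to this set to obtain a set $E\subset\S_n$ in which each descent set of size three or four occurs exactly $n^2$ times, and no other descent set occurs. Then
\[
\Q(\S_n\setminus E)=\sum_{\lambda\vdash n}f^\lambda s_\lambda-n^2\big(s_{n-3,1^3}+s_{n-4,1^4}\big),
\]
where $f^\lambda$ is the number of standard Young tableaux of shape $\lambda$. This is Schur-positive, since $\binom{n-1}3$ and $\binom{n-1}4$ exceed $n^2$.

Let $\Pi$ be the skew sum of all the elements of $\S_n\setminus E$, taken in any order. Let $M$ have an entry $-1$ at each point of the plot of $\Pi$, and zeros elsewhere. Clearly $\S_n\setminus E\subseteq\G_n(M)$.

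A drawing of a rigid permutation on this grid has at most one point on each segment, and all its points lie in one summand of $\Pi$. So each rigid element of $\G(M)$ is a pattern of an element of $\S_n\setminus E$. It follows that $\G(M)$ contains neither $\rho$, nor a permutation containing $\rho$, nor a rigid element of $E$. Hence $\G_n(M)=\S_n\setminus E$.

Finally, let $\rho'\in\S_{n-1}$ be different from $\rho$. The permutation $n\,\rho'(1)\cdots\rho'(n-1)$ is not rigid. It also avoids $\rho$, because $\rho$ does not begin with its largest value. So it is not in $E$, and therefore $\rho'\in\G(M)$. We conclude that
\[
\Q(\G_{n-1}(M))=\Q(\S_{n-1})-F_{n-1,\Des(\rho)}.
\]
This is not symmetric, since $F_{n-1,J}$ is symmetric only when $J$ is empty or equal to $[n-2]$.
\end{proof}

\section{Final remarks and open problems}\label{sec:open}

Theorem~\ref{thm:stack} shows that the answer to Problem~\ref{prob:main} is much larger than the list in~\cite{ER}. We do not know whether the enlarged list is complete. A positive answer to the next question would also settle Question~\ref{q:stack} in full, since stacking preserves closure under Knuth relations.

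\begin{question}
Is every symmetric geometric grid class either closed under Knuth relations or, up to reflection, one of the classes in Theorem~\ref{thm:stack}?
\end{question}

All the classes in Theorem~\ref{thm:stack} are given by matrices with at most one nonzero entry in each row. A first step would be to decide whether symmetry forces this property.

The matrices in Theorem~\ref{thm:res} are very large compared with $n$. This leaves open the following form of the restriction question.

\begin{question}
If a geometric grid class is Schur-positive in all sufficiently large sizes, is it Schur-positive in every size?
\end{question}

Our proofs of Propositions~\ref{prop:Y} and~\ref{prop:inc} identify the Schur coefficients as multiplicities in syzygy modules, and they give no bijection.

\begin{problem}
Find descent-preserving bijections from the classes in Theorem~\ref{thm:stack} to multisets of standard Young tableaux, and a bijective proof of the equidistribution in Corollary~\ref{cor:formula}.
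\end{problem}

\end{document}
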